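\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CZF}{\mathsf{CZF}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\PAx}{\mathsf{PAx}}
\newcommand{\REA}{\mathsf{REA}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\RRS}{\mathsf{RRS}}
\newcommand{\wRRS}{\mathsf{wRRS}}
\newcommand{\RDC}{\mathsf{RDC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\PDC}{\mathsf{PDC}}
\newcommand{\ACw}{\mathsf{AC}_{\omega}}
\newcommand{\thT}{\mathsf{T}}
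\newcommand{\N}{\mathbb{N}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\ir}{\mathbf{i}}
\DeclareMathOperator{\tree}{tree}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\op}{op}

\title{Projective covers, relation reflection and\\ constructive set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that Aczel's Relation Reflection Scheme is not a theorem of constructive Zermelo--Fraenkel set theory $\CZF$. It remains unprovable after adding full Separation, the Regular Extension Axiom and the Presentation Axiom. In particular, the existence of enough projective sets does not yield relativized dependent choice.

The proof uses a realizability universe in which every set is covered by an existential free one. Countable choice in the metatheory is enough to realize all the axioms above. We show that relation reflection is realized exactly when the metatheory also has dependent choice for definable relations on the reals. A model of Kanovei and of Friedman, Gitman and Kanovei separates these two conditions.

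As applications, $\CZF$ proves neither the reflection principle nor the usual description of coinductive classes.
\end{abstract}

\section{Introduction}

The aim of this paper is to determine whether constructive set theory can close a set under a total relation between classes. We show that it cannot, even when its sets have enough projectives.

The existence of enough projectives is known in set theory as the \emph{Presentation Axiom} $\PAx$. It was studied by P.~Aczel~\cite{Acz78} and A.~Blass~\cite{Bla79}, and it implies the axiom $\DC$ of dependent choice for relations on a set. The version of dependent choice for relations on a class is the scheme $\RDC$ of \emph{relativized dependent choice}. It holds in the interpretation of $\CZF$ in Martin-L\"of's type theory~\cite{Acz82}.

In~\cite{Acz08} Aczel isolated the difference between these two forms of dependent choice. He proved that $\RDC$ is the conjunction of $\DC$ with the \emph{Relation Reflection Scheme} $\RRS$, which says that every subset of a class extends to a subset closed under a given total relation on that class. He also used $\RRS$ to justify coinductive definitions of classes. In $\ZF$ the scheme is proved by taking witnesses of least rank, an argument with no constructive counterpart. This leaves two questions:
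\begin{enumerate}
\item is $\RRS$ a theorem of $\CZF$?
\item does $\PAx$ imply $\RDC$ over $\CZF$?
\end{enumerate}
Neither is decided in~\cite{Acz08}, and we know of no later answer.

The familiar models do not help. Besides the type-theoretic interpretation, the realizability model of~\cite{BM11} validates $\RDC$, and Heyting-valued models over set-generated frames preserve $\RRS$~\cite{Acz08}. There is no classical countermodel either, because $\CZF$ with excluded middle is $\ZF$. The closest known result is due to S.-D.~Friedman, V.~Gitman and V.~Kanovei~\cite{FGK19}, after earlier work of Kanovei~\cite{Kan79}: reflection can fail in $\ZFC$ without Power Set. In their model, however, the functions from $\omega$ to $2$ do not form a set, so it is not a model of $\CZF$.

We answer both questions in the negative. More precisely, let $\thT$ be $\CZF$ extended with full Separation, the Regular Extension Axiom, $\PAx$, and the axiom that all sets are subcountable. We prove that $\thT$ is consistent with the existence of a total relation on the class of subsets of $\omega$ under which \emph{no inhabited set} is closed (Theorem~\ref{thm:independence}).

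Our proof uses projective covers resembling those in the work of M.E.~Maietti and D.~Trotta~\cite{MT23} on existential completions. They show that \emph{existential free} predicates, those over which an existential quantifier can always be replaced by a witnessing arrow, give regular projectives, and that covering every predicate by such ones gives projective covers. We use our covers in two ways. First, they establish $\PAx$ in a realizability universe built with countable choice only. Second, a total relation on a set lifts to a function on its cover, and the orbits of this function are sequences in the metatheory. A proper class has no such cover. Relation reflection, which passes from a class to a set, therefore produces dependent choices in the metatheory. We show that this is its exact content (Theorem~\ref{thm:characterization}), and then we take as metatheory the model of~\cite{FGK19}.

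The realizability universe itself is not new. It is a variant of D.C.~McCarty's~\cite{McC84}, used by R.~Lubarsky~\cite{Lub06} to interpret $\CZF$ with full Separation in second-order arithmetic. It was studied further by B.~van den Berg and I.~Moerdijk~\cite{BM11}, who verified $\PAx$ and $\RDC$ in it over a metatheory with choice. We verify the axioms again because our argument depends on the exact amount of choice involved. Our contribution is the characterization of Section~\ref{sec:characterization} and the independence results of Section~\ref{sec:independence}.

We do not settle the corresponding question for the impredicative theory $\IZF$.

\section{Constructive set theory and relation reflection}

We first fix the theories under consideration. A full account is in~\cite{AR01}.

\medskip
\noindent\textbf{Notation:} a \emph{class} is a formula with parameters, and every scheme is understood to be universally closed. For a formula $\varphi(x,y)$ we abbreviate
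\[
\varphi^{\leftrightarrow}(a,b)\;:=\;\forall x\in a\,\exists y\in b\,\varphi(x,y)\;\wedge\;\forall y\in b\,\exists x\in a\,\varphi(x,y).
\]

\begin{definition}
The theory $\CZF$ is based on intuitionistic first-order logic with equality. Its axioms are Extensionality, Pairing, Union, Separation for bounded formulas, Infinity (there is a set $\omega$ whose elements are exactly $\emptyset$ and the successors of its elements), and the following schemes:
\begin{itemize}
\item \textbf{Set Induction:} $\forall x\,(\forall y\in x\,\varphi(y)\to\varphi(x))\to\forall x\,\varphi(x)$;
\item \textbf{Strong Collection:} $\forall x\in a\,\exists y\,\varphi(x,y)\to\exists b\,\varphi^{\leftrightarrow}(a,b)$;
\item \textbf{Subset Collection:} $\exists c\,\forall u\,(\forall x\in a\,\exists y\in b\,\varphi(x,y,u)\to\exists d\in c\,\varphi^{\leftrightarrow}(a,d))$.
\end{itemize}
We write $\Sep$ for Separation for arbitrary formulas.
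\end{definition}

\begin{definition}
A set $p$ is a \textbf{base} if every $p$-indexed family of inhabited sets has a choice function. A set $r$ is \textbf{regular} if it is inhabited and transitive and, for every $u\in r$ and every set $R$ such that $\forall x\in u\,\exists y\in r\,R(x,y)$, there is $v\in r$ with $R^{\leftrightarrow}(u,v)$. We consider the axioms:
\begin{itemize}
\item $\PAx$: every set is the surjective image of a base;
\item $\REA$: every set is a subset of a regular set;
\item $\SC$: every set is the surjective image of a subset of $\omega$.
\end{itemize}
We put $\thT:=\CZF+\Sep+\PAx+\REA+\SC$.
\end{definition}

\begin{definition}
A class relation $R$ is \textbf{total} on a class $X$ if $\forall x\in X\,\exists y\in X\,R(x,y)$. A set $b$ is \textbf{closed} under $R$ if $R$ is total on $b$. The following schemes range over all classes $X$ and all relations $R$ total on $X$:
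\begin{itemize}
\item $\RRS$: for every set $a\subseteq X$ there is a set $b$ closed under $R$ with $a\subseteq b\subseteq X$;
\item $\RDC$: for every $x\in X$ there is a function $f\colon\omega\to X$ such that $f(0)=x$ and $R(f(n),f(n+1))$ for all $n\in\omega$;
\item $\wRRS$: if $X$ is inhabited, then some inhabited set $b\subseteq X$ is closed under $R$.
\end{itemize}
The axiom $\DC$ is $\RDC$ for sets $X$ and $R$.
\end{definition}

\begin{theorem}[\cite{Acz08}]\label{thm:aczel}
Over $\CZF$, the scheme $\RDC$ is equivalent to $\DC+\RRS$.
\end{theorem}

By the \textbf{reflection principle} we mean the scheme asserting, for each finite list of formulas $\varphi_i(\vec x)$, that every set belongs to a transitive set $m$ such that $\forall\vec x\in m\,(\varphi_i(\vec x)\leftrightarrow\varphi_i^m(\vec x))$ for all $i$. Here $\varphi^m$ is the relativization of $\varphi$ to $m$.

The scheme we are going to refute is $\wRRS$, which follows from each of the others.

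\begin{lemma}\label{lem:weak}
Over $\CZF$, each of $\RRS$, $\RDC$ and the reflection principle implies $\wRRS$.
\end{lemma}

\begin{proof}
Let $R$ be total on $X$ and let $x_0\in X$. With $\RRS$, take $a=\{x_0\}$. With $\RDC$, take the range of a sequence starting at $x_0$.

With the reflection principle, take a transitive set $m$ which contains $x_0$ and the parameters, and which reflects the formulas $x\in X$, $R(x,y)$ and $\exists y\,(y\in X\wedge R(x,y))$. Then $b=\{x\in m\mid(x\in X)^m\}$ is a set by bounded Separation, and $x_0\in b\subseteq X$. If $x\in b$, the third formula holds of $x$, and so does its relativization. This gives $y\in b$ with $R^m(x,y)$, that is, with $R(x,y)$.
\end{proof}

\section{The realizability universe of indexed sets}\label{sec:universe}

In Sections~\ref{sec:universe}--\ref{sec:characterization} the metatheory is $\ZF+\ACw$, where $\ACw$ is the axiom of countable choice. \emph{Dependent choice is not assumed.}

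\medskip
\noindent\textbf{Notation:} $\N$ is the set of natural numbers of the metatheory. We fix a recursive pairing bijection $\pr{m}{n}$ with projections $(e)_0$ and $(e)_1$, and we identify finite sequences with their codes. We write $e\cdot n$ for Kleene application, and an assertion about $e\cdot n$ includes that it is defined. The term $\Lambda n.t$ denotes an index of $n\mapsto t$, computed from the other variables of $t$.

\begin{definition}
A \textbf{name} is a function $a$ whose domain $|a|$ is a subset of $\N$ and whose values are names. This is a definition by recursion on rank.
\end{definition}

\begin{remark}\label{rem:trees}
For a finite sequence $\sigma=(n_1,\dots,n_k)$ let $a_\sigma=a(n_1)\cdots(n_k)$, and let $\tree(a)$ be the set of those $\sigma$ for which $a_\sigma$ is defined. Then $a\mapsto\tree(a)$ is a bijection between names and non-empty well-founded trees on $\N$. In particular the names form a set.
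\end{remark}

\begin{definition}\label{def:realizability}
For $e\in\N$ and a sentence $\varphi$ with names as parameters, the relation $e\Vdash\varphi$ is defined as follows. No number realizes $\bot$, and
\[
\begin{array}{lcl}
e\Vdash a\in b &\text{iff}& (e)_0\in|b|\text{ and }(e)_1\Vdash a=b((e)_0);\\[2pt]
e\Vdash a=b &\text{iff}& (e)_0\cdot n\Vdash a(n)\in b\text{ for all }n\in|a|,\text{ and}\\
&& (e)_1\cdot m\Vdash b(m)\in a\text{ for all }m\in|b|;\\[2pt]
e\Vdash\varphi_0\wedge\varphi_1 &\text{iff}& (e)_0\Vdash\varphi_0\text{ and }(e)_1\Vdash\varphi_1;\\[2pt]
e\Vdash\varphi_0\vee\varphi_1 &\text{iff}& (e)_0\in\{0,1\}\text{ and }(e)_1\Vdash\varphi_{(e)_0};\\[2pt]
e\Vdash\varphi\to\psi &\text{iff}& e\cdot d\Vdash\psi\text{ whenever }d\Vdash\varphi;\\[2pt]
e\Vdash\forall x\in a\,\varphi(x) &\text{iff}& e\cdot n\Vdash\varphi(a(n))\text{ for all }n\in|a|;\\[2pt]
e\Vdash\exists x\in a\,\varphi(x) &\text{iff}& (e)_0\in|a|\text{ and }(e)_1\Vdash\varphi(a((e)_0));\\[2pt]
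e\Vdash\forall x\,\varphi(x) &\text{iff}& e\Vdash\varphi(a)\text{ for every name }a;\\[2pt]
e\Vdash\exists x\,\varphi(x) &\text{iff}& e\Vdash\varphi(a)\text{ for some name }a.
\end{array}
\]
A sentence is \textbf{realizable} if some number realizes it.
\end{definition}

Unfolding the first two clauses, the relation $e\Vdash a=b$ refers only to equalities between values of $a$ and values of $b$. It is therefore well defined by recursion on the larger of the two ranks.

Note that a realizer of a bounded existential statement computes the index of a witness, whereas a realizer of an unbounded one carries no information on the witness. To realize an axiom $\forall\vec x\,\exists y\,\varphi$ we may thus build the witness in any way from $\vec x$, provided that the realizer of $\varphi$ does not depend on these names.

We recall the soundness of the logic from~\cite{McC84,Rat06,Lub06}. Its proof uses the recursion theorem and induction on ranks, and no choice.

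\begin{proposition}\label{prop:logic}
The equality axioms are realizable, and so are the equivalences between the bounded quantifiers and their usual definitions. Every sentence derivable in intuitionistic logic from realizable sentences is realizable.
\end{proposition}

We fix a number $\ir$ which realizes $a=a$ for every name $a$.

\begin{remark}\label{rem:classical}
The following facts are immediate from Definition~\ref{def:realizability}, with $\neg\varphi$ standing for $\varphi\to\bot$:
\begin{enumerate}
\item $\varphi\wedge\psi$ is realizable if and only if both $\varphi$ and $\psi$ are;
\item $\neg\varphi$ is realizable if and only if $\varphi$ is not, and then every number realizes $\neg\varphi$;
\item $\exists x\,\varphi(x)$ is realizable if and only if $\varphi(a)$ is realizable for some name $a$.
\end{enumerate}
By (2), if $\varphi$ is realizable then $0\Vdash\neg\neg\varphi$.
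\end{remark}

\begin{example}
The \textbf{numeral} $\bar n$ is the name with domain $\{0,\dots,n-1\}$ given by $\bar n(m)=\bar m$. For $A\subseteq\N$, the name $A^\sharp$ has domain $A$ and $A^\sharp(n)=\bar n$. We put $\bar\omega=\N^\sharp$. The number $\Lambda n.\pr{n}{\ir}$ realizes $A^\sharp\subseteq\bar\omega$ for every $A$.
\end{example}

\begin{example}
The name $\up(a,b)$ has domain $\{0,1\}$ and values $a$ and $b$. The formulas $x\in\up(a,b)$ and $x=a\vee x=b$ have the same realizers. Hence a single number realizes, for all $a$ and $b$, that $\op(a,b):=\up(\up(a,a),\up(a,b))$ is the ordered pair of $a$ and $b$.
\end{example}

\begin{lemma}\label{lem:numerals}
The sentence $\bar m=\bar n$ is realizable only if $m=n$. Moreover, a realizer of $\overline{n+1}=\bar n\cup\{\bar n\}$ can be computed from $n$.
\end{lemma}

\begin{proof}
We prove the first claim by induction on $\max(m,n)$. Suppose that $m<n$ and that $\bar m=\bar n$ is realizable. Since $\bar m$ is a value of $\bar n$, the sentence $\bar m\in\bar m$ is realizable. So $\bar m=\bar k$ is realizable for some $k<m$, against the induction hypothesis. The case $n<m$ is symmetric.

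For the second claim, the element of $\overline{n+1}$ with index $k$ is the element of $\bar n$ with index $k$ when $k<n$, and it is $\bar n$ when $k=n$. This case distinction is recursive.
\end{proof}

For a number $d$, let $k_d:=\Lambda n.\pr{n}{(d\cdot n)_1}$. The next observation will be used for both Subset Collection and $\REA$.

\begin{lemma}\label{lem:image}
Suppose that $d\Vdash\forall x\in a\,\exists y\in b\,\varphi(x,y)$. Let $v$ be the name with domain $|a|$ given by $v(n)=b((d\cdot n)_0)$. Then $\pr{k_d}{k_d}\Vdash\varphi^{\leftrightarrow}(a,v)$.
\end{lemma}

\begin{proof}
For every $n\in|a|=|v|$ we have $(d\cdot n)_1\Vdash\varphi(a(n),v(n))$.
\end{proof}

\begin{theorem}[cf.~\cite{Lub06}]\label{thm:czf}
Every axiom of $\CZF+\Sep$ is realizable.
\end{theorem}

\begin{proof}
\emph{Extensionality.} The formula $a=b$ has the same realizers as $\forall x\in a\,(x\in b)\wedge\forall y\in b\,(y\in a)$.

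\emph{Pairing and Union.} For Pairing use $\up(a,b)$. For Union let $u(\pr{n}{m})=a(n)(m)$, for $n\in|a|$ and $m\in|a(n)|$. Then $\pr{\pr{n}{m}}{d}\Vdash x\in u$ if and only if $\pr{n}{\pr{m}{d}}\Vdash\exists y\in a\,(x\in y)$.

\emph{Infinity.} The name $\bar\omega$ is a witness. This follows from Lemma~\ref{lem:numerals}, since we can decide whether an index is $0$ and compute successors and predecessors. From now on we may thus replace the defined term $\omega$ by $\bar\omega$.

\emph{Separation.} Let $s$ have as domain the set of all $\pr{n}{d}$ with $n\in|a|$ and $d\Vdash\varphi(a(n))$, and put $s(\pr{n}{d})=a(n)$. The map $\pr{n}{d}\mapsto\pr{\pr{n}{\ir}}{d}$ realizes $\forall x\in s\,(x\in a\wedge\varphi(x))$, and $\Lambda n.\Lambda d.\pr{\pr{n}{d}}{\ir}$ realizes $\forall x\in a\,(\varphi(x)\to x\in s)$.

\emph{Set Induction.} Let $e$ realize the premise. By the recursion theorem we can compute from $e$ an index $k$ with $k\cdot n\simeq e\cdot k$ for all $n$. If $e\cdot k\Vdash\varphi(a(n))$ for all $n\in|a|$, then $k\Vdash\forall y\in a\,\varphi(y)$, and hence $e\cdot k\Vdash\varphi(a)$. By induction on rank, $e\cdot k\Vdash\forall x\,\varphi(x)$.

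\emph{Strong Collection.} Let $e\Vdash\forall x\in a\,\exists y\,\varphi(x,y)$. By $\ACw$ there is a name $b$ with $|b|=|a|$ and $e\cdot n\Vdash\varphi(a(n),b(n))$ for all $n\in|a|$. Both halves of $\varphi^{\leftrightarrow}(a,b)$ are realized by $\Lambda n.\pr{n}{e\cdot n}$.

\emph{Subset Collection.} Given $a$ and $b$, let $|c|$ be the set of all $d$ such that $(d\cdot n)_0\in|b|$ for every $n\in|a|$. Let $c(d)$ be the name $n\mapsto b((d\cdot n)_0)$ with domain $|a|$. If $d$ realizes the premise for some $u$, then $d\in|c|$, and $\pr{d}{\pr{k_d}{k_d}}$ realizes the conclusion by Lemma~\ref{lem:image}.
\end{proof}

Regular sets are obtained from well-founded trees, along the lines of~\cite{Acz86}.

\begin{proposition}\label{prop:rea}
The axiom $\REA$ is realizable.
\end{proposition}

\begin{proof}
Given a name $a$, let $W$ be the least subset of $\N$ such that, for every $\sigma\in\tree(a)$:
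\begin{itemize}
\item $\pr{0}{\sigma}\in W$;
\item $\pr{1}{\pr{\sigma}{e}}\in W$ whenever $e\cdot n\in W$ for all $n\in|a_\sigma|$.
\end{itemize}
By recursion along this inductive definition, we define a name $r$ with domain $W$. We put $r(\pr{0}{\sigma})=a_\sigma$, and we let $r(\pr{1}{\pr{\sigma}{e}})$ be the name $n\mapsto r(e\cdot n)$ with domain $|a_\sigma|$.

For $w$ of either form put $s(w)=\sigma$. Put $c(w,n)=\pr{0}{\sigma^\frown n}$ in the first case and $c(w,n)=e\cdot n$ in the second. The partial recursive functions $s$ and $c$ do not depend on $a$. For $w\in W$ and $n\in|r(w)|$ they satisfy
\[
|r(w)|=|a_{s(w)}|,\qquad c(w,n)\in W,\qquad r(w)(n)=r(c(w,n)).
\]
Hence $\Lambda w.\Lambda n.\pr{c(w,n)}{\ir}$ realizes that $r$ is transitive. If $\varepsilon$ is the empty sequence, then $\pr{\pr{0}{\varepsilon}}{\ir}\Vdash a\in r$. So it is also realized that $r$ is inhabited and that $a\subseteq r$.

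Now let $w\in W$ and $d\Vdash\forall x\in r(w)\,\exists y\in r\,R(x,y)$. Then
\[
w'=\pr{1}{\pr{s(w)}{\Lambda n.(d\cdot n)_0}}
\]
belongs to $W$, and $r(w')$ is the name $n\mapsto r((d\cdot n)_0)$ with domain $|r(w)|$. By Lemma~\ref{lem:image}, the number $\pr{w'}{\pr{k_d}{k_d}}$ realizes $\exists v\in r\,R^{\leftrightarrow}(r(w),v)$. It is computed from $w$ and $d$ alone.
\end{proof}

\section{Existential free sets and projective covers}

In an existential doctrine, a predicate $\alpha$ is a \emph{splitting} when every inequality $\alpha\leq\exists_\pi(\beta)$ is witnessed by an arrow of the base, and it is \emph{existential free} when this persists under reindexing. In~\cite{MT23} such predicates are shown to give projective covers of the regular completion. In this section we prove an analogous result for the universe of names.

\begin{definition}
A name $p$ is \textbf{existential free} if, for every formula $\varphi(x,y,\vec z)$, the following sentence is realizable:
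\begin{equation}\label{eq:free}
\forall\vec z\,\bigl(\forall x\in p\,\exists y\,\varphi(x,y,\vec z)\to\exists f\,(f\text{ is a function on }p\;\wedge\;\forall x\in p\,\varphi(x,f(x),\vec z))\bigr).
\end{equation}
\end{definition}

The \textbf{graph} of a name $a$ is the name $\gr(a)$ with domain $|a|$ given by $\gr(a)(n)=\op(\bar n,a(n))$. It provides the covering map.

\begin{lemma}\label{lem:graph}
There is a number which realizes, for every name $a$, that $\gr(a)$ is a function from $|a|^\sharp$ onto $a$. There is also a number, independent of $a$, which on input $n\in|a|$ returns a realizer of the statement that this function sends $\bar n$ to $a(n)$.
\end{lemma}

\begin{proof}
A fixed number realizes that the element of $\gr(a)$ with index $n$ is the ordered pair of the elements of $|a|^\sharp$ and of $a$ with index $n$. So by passing on the index we realize the second claim, and also that $\gr(a)$ is a relation with domain $|a|^\sharp$ and range $a$.

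It remains to realize that two elements of $\gr(a)$ with equal first components are equal. Suppose that we are given their indices $m,n$ and a realizer of the premise. Then $\bar m=\bar n$ is realizable, so $m=n$ by Lemma~\ref{lem:numerals}. Hence $\ir$ realizes the conclusion.
\end{proof}

\begin{proposition}\label{prop:free}
For every $A\subseteq\N$ the name $A^\sharp$ is existential free, and the realizer of~\eqref{eq:free} can be chosen independently of $A$.
\end{proposition}

\begin{proof}
Let $e\Vdash\forall x\in A^\sharp\,\exists y\,\varphi(x,y,\vec z)$. By $\ACw$ there is a name $b$ with $|b|=A$ and $e\cdot n\Vdash\varphi(\bar n,b(n),\vec z)$ for all $n\in A$. Take $\gr(b)$ as the witness $f$. By Lemma~\ref{lem:graph}, a fixed number realizes that $f$ is a function on $A^\sharp$. By the same lemma and substitution of equals, we can compute from $e$ and $n$ a realizer of $\varphi(\bar n,f(\bar n),\vec z)$.
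\end{proof}

\begin{corollary}\label{cor:T}
Every axiom of $\thT$ is realizable.
\end{corollary}

\begin{proof}
In view of Theorem~\ref{thm:czf} and Proposition~\ref{prop:rea}, only $\PAx$ and $\SC$ are left. Given $a$, take the set $|a|^\sharp\subseteq\bar\omega$ and the surjection $\gr(a)$ of Lemma~\ref{lem:graph}. Proposition~\ref{prop:free}, applied to the formula $y\in z(x)$, shows that $|a|^\sharp$ is a base. None of the realizers depends on $a$.
\end{proof}

Let $\mC$ be the category whose objects are the subsets of $\N$ and whose arrows are the restrictions of partial recursive functions. Total relations between sets lift to arrows of $\mC$ between their covers. This is our counterpart of the fact, proved in~\cite{MT23}, that morphisms out of a splitting predicate are tracked by arrows of the base.

\begin{lemma}\label{lem:tracking}
If $\forall x\in a\,\exists y\in b\,\varphi(x,y)$ is realizable, then there is an arrow $h\colon|a|\to|b|$ of $\mC$ such that $\varphi(a(n),b(h(n)))$ is realizable for every $n\in|a|$.
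\end{lemma}

\begin{proof}
If $e$ is a realizer, put $h(n)=(e\cdot n)_0$. Then $(e\cdot n)_1\Vdash\varphi(a(n),b(h(n)))$.
\end{proof}

\begin{remark}
Let $\mS$ be the category of names and realizable functions, taken up to realizable equality. It is exact, since $\CZF$ proves that the category of sets is exact and realizable existence is witnessed by names. The results above say that the objects $A^\sharp$ form a projective cover of $\mS$ equivalent to $\mC$. By the characterization of exact completions in~\cite{CV98}, $\mS$ is therefore the $\mathsf{ex}/\mathsf{lex}$-completion of $\mC$. We shall not need this description.
\end{remark}

\section{Characterization of relation reflection in the realizability universe}\label{sec:characterization}

We now identify the property of the metatheory that corresponds to $\RRS$. For this we translate statements about subsets of $\N$ into statements about names, and conversely.

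Up to classical equivalence, every formula of second-order arithmetic is built from the atomic formulas $m+n=k$, $m\times n=k$ and $n\in X$ by means of $\neg$, $\wedge$, $\exists n$ and $\exists X$. We assume that all formulas have this form. They are interpreted in $(\N,\mathcal P(\N))$.

\begin{definition}
The scheme $\PDC$ of \textbf{projective dependent choice} asserts the following for every formula $\psi(X,Y,W)$ of second-order arithmetic and every $W\subseteq\N$. If $\forall X\,\exists Y\,\psi(X,Y,W)$, then there is a sequence $(Z_k)_{k\in\N}$ of subsets of $\N$ such that $\psi(Z_k,Z_{k+1},W)$ for all $k$.
\end{definition}

The other customary formulations of dependent choice for such formulas are instances of the next lemma.

\begin{lemma}\label{lem:branch}
Assume $\PDC$. Let $S$ be a non-empty tree of finite sequences of subsets of $\N$ which is definable with parameters in second-order arithmetic. If every element of $S$ has a one-step extension in $S$, then $S$ has an infinite branch.
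\end{lemma}

\begin{proof}
Code finite sequences of subsets of $\N$ by subsets of $\N$. Let $\psi(X,Y)$ say that $Y$ codes an element of $S$, and that this element is a one-step extension of the one coded by $X$ whenever $X$ codes an element of $S$. Then $\forall X\,\exists Y\,\psi(X,Y)$. For a sequence $(Z_k)_k$ given by $\PDC$, the sets $Z_1,Z_2,\dots$ code a strictly increasing chain in $S$.
\end{proof}

\begin{definition}
For a formula $\psi$ of second-order arithmetic, $\psi^*$ is the formula of set theory obtained as follows. Addition and multiplication are replaced by their usual definitions on $\omega$, and $\in$, $\neg$, $\wedge$ are kept. The quantifier $\exists n$ becomes $\exists n\in\omega$, and $\exists X$ becomes an unbounded existential quantifier.

The \textbf{extent} of a name $a$ is the set
\[
\ext(a):=\{n\in\N\mid\bar n\in a\text{ is realizable}\}.
\]
\end{definition}

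By Lemma~\ref{lem:numerals} we have $\ext(A^\sharp)=A$. So every subset of $\N$ is the extent of a name.

\begin{lemma}\label{lem:translation}
For every formula $\psi$ of second-order arithmetic, all numbers $n_i$ and all names $a_j$, the sentence $\psi^*(\bar n_1,\dots,\bar n_p,a_1,\dots,a_q)$ is realizable if and only if
\[
\psi(n_1,\dots,n_p,\ext(a_1),\dots,\ext(a_q))
\]
is true.
\end{lemma}

\begin{proof}
We argue by induction on $\psi$. For $n\in X$ the claim is the definition of the extent.

The theory $\CZF$ proves the recursion equations for addition on $\omega$ and the uniqueness of sums, so these sentences are realizable. Using Lemma~\ref{lem:numerals}, induction on $n$ shows that $\bar m+\bar n=\overline{m+n}$ is realizable. If $\bar m+\bar n=\bar k$ is realizable as well, then so is $\overline{m+n}=\bar k$, and hence $k=m+n$. Multiplication is treated in the same way.

The cases of $\wedge$ and $\neg$ follow from Remark~\ref{rem:classical}. A sentence $\exists n\in\bar\omega\,\theta(n)$ is realizable exactly when some $\theta(\bar n)$ is, which settles $\exists n$. The case of $\exists X$ follows from Remark~\ref{rem:classical}(3), since $\ext$ maps the names onto $\mathcal P(\N)$.
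\end{proof}

For $\psi(X,Y,W)$ as above, we put
\[
R_{\psi,w}(x,y)\;:=\;\neg\neg\,\psi^*(x,y,w).
\]
The following proposition contains the main step. Its first part shows that $R_{\psi,w}$ is total at no computational cost. Its second part shows that closing a set under it forces a dependent sequence of choices.

\begin{proposition}\label{prop:key}
Let $W\subseteq\N$ and $w=W^\sharp$.
\begin{enumerate}
\item If $\forall X\,\exists Y\,\psi(X,Y,W)$ is true, then the following sentence is realizable:
\[
\forall x\,\exists y\,(y\subseteq\omega\wedge R_{\psi,w}(x,y)).
\]
\item Suppose that the sentence
\[
\exists b\,\bigl(\exists x\,(x\in b)\;\wedge\;\forall x\in b\,\exists y\in b\,R_{\psi,w}(x,y)\bigr)
\]
is realizable. Then there is a sequence $(Z_k)_{k\in\N}$ with $\psi(Z_k,Z_{k+1},W)$ for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $a$ be a name. There is $Y\subseteq\N$ with $\psi(\ext(a),Y,W)$. By Lemma~\ref{lem:translation} the sentence $\psi^*(a,Y^\sharp,w)$ is realizable, and so $0\Vdash R_{\psi,w}(a,Y^\sharp)$ by Remark~\ref{rem:classical}. Therefore
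\[
\pr{\Lambda n.\pr{n}{\ir}}{0}\Vdash\exists y\,(y\subseteq\bar\omega\wedge R_{\psi,w}(a,y)).
\]
This number does not depend on $a$, so it realizes the universal statement.

(2) By Remark~\ref{rem:classical} there is a name $b$ for which both conjuncts are realizable. The first one gives an index $n_0\in|b|$. By Lemma~\ref{lem:tracking}, the second one gives a function $h\colon|b|\to|b|$ such that $R_{\psi,w}(b(n),b(h(n)))$ is realizable for all $n\in|b|$. Define
\[
Z_k:=\ext\bigl(b(h^k(n_0))\bigr).
\]
No choice is involved in this definition. For each $k$, the sentence $\psi^*(b(h^k(n_0)),b(h^{k+1}(n_0)),w)$ is realizable by Remark~\ref{rem:classical}(2). Lemma~\ref{lem:translation} then gives $\psi(Z_k,Z_{k+1},W)$.
\end{proof}

For the opposite direction we need the observation behind the interpretation of~\cite{Lub06}.

\begin{lemma}\label{lem:definable}
For every formula $\varphi(\vec x)$ of set theory, the relation $e\Vdash\varphi(\vec a)$ is definable in second-order arithmetic from $e$ and the sets $\tree(a_i)$.
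\end{lemma}

\begin{proof}
The trees of names are the non-empty well-founded trees on $\N$ (Remark~\ref{rem:trees}), and these form a definable class. Given $a$ and $b$, put $c=\up(a,b)$. The set of triples $(e,\sigma,\tau)$ with $\sigma,\tau\in\tree(c)$ and $e\Vdash c_\sigma=c_\tau$ satisfies the recursion clause for equality, which is arithmetical in $\tree(c)$. By induction on ranks it is the only set that does. So realizability of atomic formulas is definable. The remaining clauses of Definition~\ref{def:realizability} only quantify over numbers and over names.
\end{proof}

We can now state the characterization.

\begin{theorem}\label{thm:characterization}
Let $M$ be a model of $\ZF+\ACw$. Every axiom of $\thT$ is realizable in $M$, and the following are equivalent:
\begin{enumerate}
\item every instance of $\RDC$ is realizable in $M$;
\item every instance of $\RRS$ is realizable in $M$;
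\item every instance of $\wRRS$ is realizable in $M$;
\item $M$ satisfies $\PDC$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in $M$. The first claim is Corollary~\ref{cor:T}. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from Theorem~\ref{thm:aczel}, Lemma~\ref{lem:weak} and Proposition~\ref{prop:logic}.

$(3)\Rightarrow(4)$. Suppose that $\forall X\,\exists Y\,\psi(X,Y,W)$, and let $w=W^\sharp$. By Proposition~\ref{prop:key}(1), it is realizable that $R_{\psi,w}$ is total on the inhabited class of subsets of $\omega$. By (3), it is realizable that some inhabited set is closed under $R_{\psi,w}$. Proposition~\ref{prop:key}(2) provides the required sequence.

$(4)\Rightarrow(1)$. Let $X$ and $R$ be given by formulas with names as parameters. Suppose that
\[
e\Vdash\forall x\,(x\in X\to\exists y\,(y\in X\wedge R(x,y))),
\]
and let $a_0$ be a name with $d_0\Vdash a_0\in X$. Define recursively
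\[
d_{k+1}\simeq(e\cdot d_k)_0,\qquad t_k\simeq(e\cdot d_k)_1.
\]
Call a finite sequence of names $(a_0,\dots,a_k)$, beginning with the given $a_0$, \emph{valid} if $d_j\Vdash a_j\in X$ for all $j\leq k$ and $t_j\Vdash R(a_j,a_{j+1})$ for all $j<k$.

The sequence $(a_0)$ is valid. If $(a_0,\dots,a_k)$ is valid, then $e\cdot d_k$ realizes $\exists y\,(y\in X\wedge R(a_k,y))$, so the sequence has a valid one-step extension. By Lemma~\ref{lem:definable}, validity is definable in second-order arithmetic once names are replaced by their trees. Hence Lemma~\ref{lem:branch} yields an infinite sequence $(a_k)_{k\in\N}$ whose initial segments are all valid.

Let $b$ be the name $k\mapsto a_k$ with domain $\N$, and let $f=\gr(b)$. By Lemma~\ref{lem:graph}, it is realized that $f$ is a function on $\bar\omega$, and from $k$ we can compute a realizer of $f(\bar k)=a_k$. The numbers $d_k$ and $t_k$ are computable from $e$, $d_0$ and $k$. Together with Lemma~\ref{lem:numerals}, they give a realizer of
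\[
f(0)=a_0\;\wedge\;\forall n\in\bar\omega\,\bigl(f(n)\in X\wedge R(f(n),f(n+1))\bigr)
\]
which is computed from $e$ and $d_0$ alone. So this instance of $\RDC$ is realizable.
\end{proof}

\section{The independence of relation reflection}\label{sec:independence}

It remains to choose a metatheory with countable choice but without $\PDC$. This is supplied by the following result, obtained by forcing over the constructible universe.

\begin{theorem}[\cite{Kan79,FGK19}]\label{thm:fgk}
If $\ZF$ is consistent, then there is a model of $\ZF+\ACw$ in which dependent choice fails for a relation on the subsets of $\N$ defined by a $\Pi^1_2$ formula.
\end{theorem}

By Lemma~\ref{lem:branch}, the scheme $\PDC$ fails in this model.

\begin{theorem}\label{thm:independence}
Assume that $\ZF$ is consistent. Then there is a formula $R(x,y,w)$ such that $\thT$ is consistent with the following statement:
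\begin{quote}
for some set $w$, the relation $R(-,-,w)$ is total on the class of subsets of $\omega$, and no inhabited set is closed under it.
\end{quote}
\end{theorem}

\begin{proof}
Let $M$ be a model as in Theorem~\ref{thm:fgk}. Choose a formula $\psi$ and a parameter $W$ for which $\PDC$ fails in $M$, and let $R(x,y,w)$ be $R_{\psi,w}(x,y)$.

Work in $M$ and take $w=W^\sharp$. By Proposition~\ref{prop:key}(1), the totality of $R(-,-,w)$ is realizable. By Proposition~\ref{prop:key}(2), the existence of an inhabited closed set is not realizable, so its negation is. The displayed statement is therefore realizable by Remark~\ref{rem:classical}, and so are the axioms of $\thT$ by Corollary~\ref{cor:T}.

If $\bot$ were derivable from these sentences, it would be realizable in $M$ by Proposition~\ref{prop:logic}. This is impossible.
\end{proof}

This answers the two questions of the introduction.

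\begin{corollary}\label{cor:independence}
If $\ZF$ is consistent, then $\RRS$ and $\RDC$ are independent of $\thT$, and hence of $\CZF$ and of $\CZF+\PAx$. Moreover, $\thT$ does not prove the reflection principle.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:independence} shows that $\thT$ does not prove $\wRRS$. By Lemma~\ref{lem:weak}, it proves none of the three schemes. On the other hand, Theorem~\ref{thm:characterization} applied to a model of $\ZFC$ shows that $\thT+\RDC$ is consistent, and hence so is $\thT+\RRS$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:independence} allows us to add to $\thT$ any sentence that $\ZF+\ACw$ proves to be realizable. Hence no such sentence implies $\RRS$ over $\thT$.
\end{remark}

Our last application concerns coinductive definitions. A class $\Phi$ of pairs $(u,x)$ determines an operator on classes and a class $J_\Phi$ by
\[
\Gamma_\Phi(Y):=\{x\mid\exists u\,(u\subseteq Y\wedge(u,x)\in\Phi)\},\qquad
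J_\Phi:=\bigcup\{b\mid b\text{ is a set and }b\subseteq\Gamma_\Phi(b)\}.
\]
Under $\RRS$, the class $J_\Phi$ is the largest fixed point of $\Gamma_\Phi$~\cite{Acz08}. Without $\RRS$ it can miss a fixed point entirely.

\begin{corollary}
Assume that $\ZF$ is consistent. Then it is consistent with $\thT$ that, for some $\Phi$, the class of all subsets of $\omega$ is a fixed point of $\Gamma_\Phi$ while $J_\Phi$ is empty.
\end{corollary}

\begin{proof}
With $R$ and $w$ as in Theorem~\ref{thm:independence}, put
\[
\Phi:=\{(\{y\},x)\mid x\subseteq\omega\wedge R(x,y,w)\}.
\]
Then $\Gamma_\Phi(Y)$ is the class of those $x\subseteq\omega$ such that $R(x,y,w)$ for some $y\in Y$. By totality, the class of subsets of $\omega$ is a fixed point. A set $b\subseteq\Gamma_\Phi(b)$ is closed under $R(-,-,w)$, so it has no elements. Hence $J_\Phi$ is empty.
\end{proof}

\section{Conclusion}

We have shown that relation reflection and relativized dependent choice are independent of $\CZF$, also in the presence of full Separation, regular extensions and enough projective sets. The same countermodel refutes the reflection principle and the description of largest fixed points as unions of sets.

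Both halves of the argument rest on the covers by existential free sets. Because each cover is a set of numbers, countable choice in the metatheory gives $\PAx$. For the same reason, any set closed under a total relation yields a sequence of dependent choices in the metatheory.

Two problems remain. The relation in Theorem~\ref{thm:independence} involves unbounded quantifiers, and we do not know whether $\CZF$ proves $\RRS$ for bounded formulas. Also, our method needs the subsets of $\omega$ to form a proper class. It therefore says nothing about $\IZF$, where the relation between Collection and reflection has been a question since the work of H.~Friedman and A.~\v{S}\v{c}edrov~\cite{FS85}.

\begin{thebibliography}{99}

\bibitem{Acz78} P.~Aczel. The type theoretic interpretation of constructive set theory. In \emph{Logic Colloquium '77}, pages 55--66. North-Holland, 1978.

\bibitem{Acz82} P.~Aczel. The type theoretic interpretation of constructive set theory: choice principles. In \emph{The L.E.J.~Brouwer Centenary Symposium}, pages 1--40. North-Holland, 1982.

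\bibitem{Acz86} P.~Aczel. The type theoretic interpretation of constructive set theory: inductive definitions. In \emph{Logic, Methodology and Philosophy of Science VII}, pages 17--49. North-Holland, 1986.

\bibitem{Acz08} P.~Aczel. The Relation Reflection Scheme. \emph{Mathematical Logic Quarterly}, 54:5--11, 2008.

\bibitem{AR01} P.~Aczel and M.~Rathjen. \emph{Notes on constructive set theory}. Report 40, Institut Mittag-Leffler, 2001.

\bibitem{BM11} B.~van den Berg and I.~Moerdijk. Aspects of predicative algebraic set theory, II: realizability. \emph{Theoretical Computer Science}, 412:1916--1940, 2011.

\bibitem{Bla79} A.~Blass. Injectivity, projectivity, and the axiom of choice. \emph{Transactions of the American Mathematical Society}, 255:31--59, 1979.

\bibitem{CV98} A.~Carboni and E.M.~Vitale. Regular and exact completions. \emph{Journal of Pure and Applied Algebra}, 125:79--116, 1998.

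\bibitem{FS85} H.~Friedman and A.~\v{S}\v{c}edrov. The lack of definable witnesses and provably recursive functions in intuitionistic set theories. \emph{Advances in Mathematics}, 57:1--13, 1985.

\bibitem{FGK19} S.-D.~Friedman, V.~Gitman and V.~Kanovei. A model of second-order arithmetic satisfying AC but not DC. \emph{Journal of Mathematical Logic}, 19:1850013, 2019.

\bibitem{Kan79} V.~Kanovei. On descriptive forms of the countable axiom of choice (in Russian). In \emph{Investigations on Nonclassical Logics and Set Theory}, pages 3--136. Nauka, 1979.

\bibitem{Lub06} R.S.~Lubarsky. CZF and second order arithmetic. \emph{Annals of Pure and Applied Logic}, 141:29--34, 2006.

\bibitem{MT23} M.E.~Maietti and D.~Trotta. Quotients, pure existential completions and arithmetic universes. arXiv preprint, 2023.

\bibitem{McC84} D.C.~McCarty. \emph{Realizability and recursive mathematics}. PhD thesis, University of Oxford, 1984.

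\bibitem{Rat06} M.~Rathjen. Realizability for constructive Zermelo--Fraenkel set theory. In \emph{Logic Colloquium '03}, Lecture Notes in Logic 24, pages 282--314. Association for Symbolic Logic, 2006.

\end{thebibliography}

\end{document}
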